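# Exact large-time asymptotics for the heat equation with magnetic field and Hardy potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cazacu and Krejčiřík found the polynomial decay exponent of the heat semigroup of $(-i\nabla-A)^2-\frac{(d-2)^2}{4|x|^2}$ for compactly supported magnetic fields $B$. We determine the exact asymptotics of the semigroup and of its kernel for every smooth $B\in L^{d/2}(\mathbb R^d)$, $d\ge2$, and more generally for potentials that approach a transversal homogeneous potential at an arbitrarily slow rate. We also prove sharp Gaussian upper bounds. The formula for the exponent fails in weak $L^{d/2}$. Finally, every nonzero field, decaying or not, improves the decay by at least a factor $1/\log t$, and this is optimal in every dimension.

## 1. Introduction

### 1.1 Known results

Let $d\ge2$, let $A$ be a smooth real 1-form on $\mathbb R^d$, and let $B=dA$. Let $H_B$ be the Friedrichs extension of $(-i\nabla-A)^2-\frac{(d-2)^2}{4|x|^2}$. With $w=e^{|x|^2/4}$, put
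$$\mathcal N(t)=\|e^{-tH_B}\|_{L^2(w\,dx)\to L^2(dx)},\qquad \gamma_B=\sup\{\gamma:\mathcal N(t)=O(t^{-\gamma})\}.$$
Set $\beta=\operatorname{dist}\big(\frac1{2\pi}\int B,\mathbb Z\big)$ if $d=2$, and $\beta=0$ if $d\ge3$. Extending [Kr], Cazacu and Krejčiřík [CK] proved that for compactly supported $B$,
$$\gamma_B=\frac{1+\beta}2 .\tag{1}$$
Here $\beta^2=\nu_B(\infty)=\lim_{r\to\infty}\nu_B(r)$, where $\nu_B(r)$ is the lowest magnetic eigenvalue of the sphere $|x|=r$, rescaled to radius one. Section 6 of [CK] raises three questions.

1. Does every $B\neq0$ improve the decay, also when $d\ge3$?
2. Does (1) hold for fields that only decay at infinity?
3. Can $\gamma_B$ exceed $(1+\sqrt{\nu_B(\infty)})/2$ for slowly decaying fields?

The sharper results known to me concern the plane or exactly homogeneous potentials.

* For radial, compactly supported planar fields, Kovařík [K1] proved $e^{-tH_B}(x,x)\le C(1+|x|)^{2\beta}t^{-1-\beta}$. For weak fields of this kind he found the exact order of the kernel, $t^{-1-\beta}$ or $t^{-1}\log^{-2}t$.
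* For planar fields decaying faster than $|x|^{-4}$, with conditions on derivatives, Kovařík [K2] obtained low-energy resolvent expansions. As noted in [CK], these apply to the heat semigroup. I therefore do not claim the leading order of decay as new for such planar fields.
* Weighted estimates for exactly homogeneous potentials are proved in [FGK].

For the scalar analogues, which rely on positivity, see [Mu, IKO].

### 1.2 New results

**Theorem 1.** *Let $d\geq 2$ and $B\ne0$.*

*(i) With no decay assumption on $B$, we have $\mathcal N(t)\le C\,t^{-1/2}/\log t$ for $t\ge2$.*

*(ii) If $B\in L^{d/2}(\mathbb R^d)$, then (1) holds, and $\mathcal N(t)$ has the exact asymptotics (4) below with $\kappa=\beta$.*

*(iii) Suppose $|B(x)|=O(|x|^{-2}\log^{-p}|x|)$, with $p>2$ if $d=2$ and $p>1$ if $d\ge3$. Then*
$$\mathcal N(t)\sim C_B\,t^{-(1+\beta)/2}\quad(\beta>0),\qquad\quad \mathcal N(t)\sim\frac{C_B}{\sqrt t\,\log t}\quad(\beta=0),$$
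*where $C_B>0$ is identified in Theorem 4.*

*(iv) For every $\varepsilon>0$ there is a field with $|B|\le\varepsilon(1+|x|)^{-2}$ and $\nu_B(r)=0$ for all $r$, but $\gamma_B>1/2$.*

Thus all three questions have positive answers. By (iii), the bound (i) is optimal. By (iv), the formula for $\gamma_B$ does not extend to weak $L^{d/2}$, even for small fields.

Theorem 1 comes from pointwise results. We use the notation
$$X=\mathbb R^d\setminus\{0\},\quad \mathbb S=S^{d-1},\quad D_R=\{0<|x|<R\},\quad d\mu=|x|^{2-d}dx=r\,dr\,d\sigma .$$
Let $\nabla_A=\nabla-iA$. Let $L_A$ be the operator in $L^2(\mu)$ obtained by closing the form $\int|\nabla_Au|^2d\mu$ on $C_c^\infty(X)$. The unitary map $\psi\mapsto|x|^{(d-2)/2}\psi$ takes $H_B$ to $L_A$ [CK, Lemma 2.1 and §3.3]. Let $p_t(x,y)$ be the kernel of $e^{-tL_A}$ with respect to $\mu$, so that
$$e^{-tH_B}(x,y)=(|x||y|)^{-(d-2)/2}p_t(x,y).$$

The diamagnetic inequality [G] says that $|p_t|$ is at most the kernel of the sub-Markovian semigroup $e^{-tL_0}$. It holds for any smooth $A$ on $X$, and remains true when a nonnegative potential is added to $L_A$. Together with the known bound for the critical Hardy operator [MS, MT], it gives
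$$|p_t(x,y)|\le C\,G_t(x,y),\qquad G_t(x,y)=\frac1t\Big[\Big(1+\frac{|x|}{\sqrt t}\Big)\Big(1+\frac{|y|}{\sqrt t}\Big)\Big]^{\frac{d-2}2}e^{-c|x-y|^2/t}.\tag{2}$$
The positive constants $C$ and $c$, including the one in $G_t$, may change from line to line.

**Theorem 2.** *For every $B\ne0$ and all $t\ge2$,*
$$|p_t(x,y)|\le C\min\Big\{1,\frac{\log(2+|x|)}{\log t}\Big\}\min\Big\{1,\frac{\log(2+|y|)}{\log t}\Big\}\,G_t(x,y).$$

Next let $a$ be a smooth real 1-form on $\mathbb S$, and let $A_\infty$ be its pullback under $x\mapsto x/|x|$. Put $A_R(x)=RA(Rx)$. Our general hypothesis is the following.

**(H)** There are locally Lipschitz functions $\chi_R:X\to[0,1]$ such that
$$|1-\chi_R|+|\nabla\chi_R|+\chi_R|A_R-A_\infty|\to0\quad\text{in }L^2_{\rm loc}(X)\text{ as }R\to\infty.$$

It holds with $\chi_R=1$ if $|A-A_\infty|=o(1/|x|)$. It also holds, in a suitable gauge, for every $B\in L^{d/2}$ (Lemma 7).

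Let $\kappa^2$, with $\kappa\ge0$, be the lowest eigenvalue of the magnetic Laplacian of $a$ on $\mathbb S$. Let $E$ be its eigenspace and $N=\dim E$. Note that $\kappa>0$ whenever $da\neq0$, so positive $\kappa$ occurs also for $d\ge3$. Define
$$\mathcal H=\{h\in C^\infty(X):\ L_Ah=0,\ \ |h(x)|\le C_\alpha(1+|x|)^{\alpha}\text{ for all }\alpha>\kappa\}.$$
By unique continuation, $\|h\|_R^2=R^{-2}\int_{D_R}|h|^2d\mu$ defines a norm on $\mathcal H$. Put
$$K_R(x,y)=\sum_je_j(x)\overline{e_j(y)},\qquad \omega(r,R)=\max_{h\in\mathcal H\setminus0}\frac{\|h\|_r}{\|h\|_R},\qquad \omega_t(x)=\omega\big(\min\{1+|x|,\sqrt t\},\sqrt t\big),$$
where $(e_j)$ is a basis of $\mathcal H$ that is orthonormal in $L^2(D_R,\mu)$.

**Theorem 3.** *Assume (H). Then $\dim\mathcal H=N$, and the following hold.*

*(a) $|p_t(x,y)|\le C\,\omega_t(x)\,\omega_t(y)\,G_t(x,y)$ for $t\ge1$.*

*(b) Uniformly as $t\to\infty$ and $(|x|+|y|)/\sqrt t\to0$,*
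$$p_t(x,y)=\frac{K_{2\sqrt t}(x,y)}{\Gamma(\kappa+2)}+o\Big(\frac{\omega_t(x)\,\omega_t(y)}t\Big).\tag{3}$$

*(c) Let $S_t$ be the rank $N$ operator with kernel $S_t(x,y)=e^{-|x|^2/4t}K_{2\sqrt t}(x,y)/\Gamma(\kappa+2)$. Then $\|e^{-tL_A}-S_t\|_{L^2(w\mu)\to L^2(\mu)}=o(\mathcal N(t))$, and*
$$\mathcal N(t)^2\sim\frac1{\Gamma(\kappa+2)}\max_{h\in\mathcal H\setminus0}\frac{\int|h|^2w^{-1}d\mu}{\int_{|x|<\sqrt{8t}}|h|^2d\mu}.\tag{4}$$
*Moreover, $\mathcal N(\lambda t)/\mathcal N(t)\to\lambda^{-(1+\kappa)/2}$ for every $\lambda>0$, and $\gamma_B=(1+\kappa)/2$. In (c), $w$ may be any weight with $w\ge c(1+|x|)^q$ for some $q>2+2\kappa$.*

For $1\le r\le\sqrt t$, the $\mu$-average of $K_{2\sqrt t}(x,x)$ over $D_r$ is comparable to $\omega(r,\sqrt t)^2/t$. In this averaged sense the error in (3) is of lower order, and (a) is sharp.

**Theorem 4.** *Suppose that $B\ne0$ and that, for some $\varepsilon>0$,*
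$$|A(x)-A_\infty(x)|\le C|x|^{-1}(\log|x|)^{-1-\varepsilon}\qquad(|x|\ge2).\tag{5}$$
*Let $\ell(r)=r^\kappa$ if $\kappa>0$, and $\ell(r)=\log(1+r)$ if $\kappa=0$. Then*
$$|h|_*=\lim_{r\to\infty}\ell(r)^{-1}\|h(r\,\cdot)\|_{L^2(\mathbb S)}$$
*is a Hilbert norm on $\mathcal H$, and $\omega(r,R)\asymp\ell(r)/\ell(R)$ for $r,R\geq1$. Let $(h_j)$ be an orthonormal basis for this norm, and let $M=\max_{|h|_*=1}\int|h|^2w^{-1}d\mu$. If $\kappa>0$, then*
$$t^{1+\kappa}p_t(x,y)\to\frac{\sum_jh_j(x)\overline{h_j(y)}}{2^{2\kappa+1}\Gamma(1+\kappa)},\qquad t^{1+\kappa}\mathcal N(t)^2\to\frac M{2^{3\kappa+2}\Gamma(1+\kappa)}.$$
*If $\kappa=0$, then $N=1$ and*
$$t\log^2t\;p_t(x,y)\to2h_1(x)\overline{h_1(y)},\qquad t\log^2t\;\mathcal N(t)^2\to M .$$

The main step is Proposition 11: well inside a parabolic cylinder, every solution is close to an element of $\mathcal H$. Its proof adapts the compactness method of Avellaneda and Lin [AL]. The construction of $\mathcal H$ adapts the three-annulus arguments of Simon [S] and Ding [D]. We do not use (1).

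## 2. Local estimates

In this section $A$ is any smooth real 1-form on $X$. Put
$$Q_R=D_R\times(-R^2,0],\qquad\|u\|_R^2=R^{-4}\int_{Q_R}|u|^2\,d\mu\,dt.$$
For time-independent functions this is the norm defined above.

A smooth function $u$ on $Q_R$ is *$A$-caloric* if $(\partial_t+L_A)u=0$ and $u$ is bounded on $Q_\rho$ for every $\rho<R$. If it is also independent of time, it is *$A$-harmonic*. The rescaled function $u(R\,\cdot,R^2\cdot)$ is $A_R$-caloric, and its $\|\cdot\|_\rho$ norm equals $\|u\|_{\rho R}$.

Since $d\mu=r\,dr\,d\sigma$, there are logarithmic cutoffs $0\le\zeta_n\le1$ that vanish near $0$ and satisfy $\zeta_n\to1$ and $\int|\nabla\zeta_n|^2d\mu\to0$.

**Lemma 5.** *Let $u$ be $A$-caloric in $Q_R$, with $\|u\|_R<\infty$. The following hold with constants independent of $A$ and $R$.*

*(a) $\sup_{Q_{\lambda R}}|u|\le C_\lambda\|u\|_R$ for $0<\lambda<1$.*

*(b) If $R=1$, then $u(t)=\int_{-1}^te^{-(t-t')L_A}f(t')\,dt'$ on $Q_{1/2}$, where $f$ vanishes outside $Q_1\setminus Q_{1/2}$ and $\|f\|_{L^2}\le C\|u\|_1$.*

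*(c) $\sup_{Q_{R/4}}|\partial_tu|\le CR^{-2}\|u\|_R$.*

*Proof.* By scaling, take $R=1$.

(a) We have $(\partial_t+L_0)|u|^2=-2|\nabla_Au|^2\le0$. Regard $\int_{\mathbb S}|u(r\sigma,t)|^2d\sigma$ as a radial function on the punctured disc in $\mathbb R^2$. It is a subsolution of the ordinary heat equation and is bounded near the centre, so the singularity is removable. It is therefore at most $C\|u\|_1^2$ on smaller cylinders. For $0<\vartheta\le\frac12$, the local maximum estimate for $|u|^2$ on the ball of radius $\vartheta|x|$ about $x$ gives
$$|u(x,t)|^2\le C_\vartheta\sup\Big\{\int_{\mathbb S}|u(r\sigma,t')|^2d\sigma:\ r\le(1+\vartheta)|x|,\ 0\le t-t'\le\vartheta^2|x|^2\Big\}.\tag{6}$$
Choosing $\vartheta$ small proves (a).

(b) Let $\eta=\eta_1(|x|)\eta_2(t)$ be a cutoff equal to $1$ on $Q_{1/2}$ and to $0$ outside $Q_{3/4}$. Caccioppoli's inequality, with the additional cutoffs $\zeta_n$, gives $\int_{Q_{3/4}}|\nabla_Au|^2\le C\|u\|_1^2$. Hence $\zeta_n\eta u\to\eta u$ in $L^2$ of time with values in the form domain. Since $C_c^\infty(X)$ is a form core, $\eta u$ is the weak solution, with zero initial value, of
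$$(\partial_t+L_A)(\eta u)=f:=(\partial_t\eta+L_0\eta)u-2\nabla\eta\cdot\nabla_Au .$$
Duhamel's formula gives (b).

(c) Since $L_A$ is self-adjoint and nonnegative, $\|\partial_t(\eta u)\|_{L^2}\le\|f\|_{L^2}$. Now apply (a) to backward difference quotients of $u$ in time. ∎

**Lemma 6.** *Let $\Omega_t$ be a positive function on $X$ with $\Omega_t\ge c$ outside $D_{\sqrt t/16}$. Suppose that every $A$-caloric $u$ in $Q_{\sqrt t/2}$ satisfies $|u(x,0)|\le C\Omega_t(x)\|u\|_{\sqrt t/2}$ on $D_{\sqrt t/16}$. Then $|p_t(x,y)|\le C\Omega_t(x)\Omega_t(y)G_t(x,y)$.*

*Proof.* The function $p_{t+t_1+t_2}(x',y')$ is caloric in $(x',t_1)$, and its conjugate is caloric in $(y',t_2)$. Apply the hypothesis in each of the variables $x,y$ that lies in $D_{\sqrt t/16}$, and then use (2). This moves the points by at most $\sqrt t$ and keeps the time in $[t/2,t]$, which only changes the constants in $G_t$. ∎

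To pass to norms, we split the initial datum at $|y|=\sqrt t$. The Hilbert–Schmidt bound inside and contractivity outside give
$$\mathcal N(t)^2\le\int_{D_{\sqrt t}}p_{2t}(y,y)\,w(y)^{-1}d\mu(y)+\sup_{|y|\ge\sqrt t}w(y)^{-1}.\tag{7}$$

## 3. Arbitrary fields

Put $s=\log r$. Let $\mathsf D=d-iA$ be the covariant derivative on the cylinder $\mathbb R\times\mathbb S$ with its product metric, so that $L_A=e^{-2s}\mathsf D^*\mathsf D$. For a caloric function $u$ at a fixed time, put
$$F(s)=\int_{\mathbb S}|u|^2d\sigma,\qquad\mathcal E(s)=\int_{\mathbb S}|\mathsf Du|^2d\sigma .$$
Then
$$F''=2\mathcal E+2e^{2s}\operatorname{Re}\int_{\mathbb S}\bar u\,\partial_tu\,d\sigma,\qquad|F'|\le2\sqrt{F\mathcal E}.\tag{8}$$

If $B\not\equiv0$ on the shell $s_0-1<s<s_0$, then
$$\int_{s_0-1}^{s_0}\mathcal E\,ds\ge c\,F(s_0),\tag{9}$$
with $c>0$ independent of $u$. Indeed, a solution of $\mathsf Du=0$ on the shell has constant modulus and satisfies $Bu=0$, so it vanishes. By Rellich's theorem, $\|\mathsf Du\|_{L^2}$ is therefore equivalent to the $H^1$ norm of the shell. The trace theorem gives (9). This is the local coercivity behind the magnetic Hardy inequalities of [W, CK].

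**Proof of Theorem 2 and Theorem 1(i).** Fix $s_0$ for which (9) holds. Let $R$ be large, and let $u$ be caloric in $Q_R$ with $\|u\|_R=1$. By Lemma 5, $|u|\le C$ and $|\partial_tu|\le CR^{-2}$ on $Q_{R/4}$.

Fix a time in $(-R^2/16,0]$. Put $s_R=\log(R/4)$ and $m=(F+R^{-4})^{1/2}$. By (8), $m'^2\le\mathcal E$, and so
$$mm''=\tfrac12F''-m'^2\ge-Ce^{2s}R^{-2}m .$$
For a suitable $C_1$, the function $\tilde m=m+C_1e^{2s}R^{-2}$ is thus convex on $(-\infty,s_R)$, and bounded there independently of $R$. Consequently it is nondecreasing, $\tilde m'(-\infty)=0$, and $\tilde m'(s_0)\le C/\log R$.

Integrating (8) over $(-\infty,s_0)$ and using (9), we get
$$cF(s_0)\le(mm')(s_0)+CR^{-2}\tilde m(s_0)\le C\tilde m(s_0)/\log R .$$
Also $\tilde m(s_0)^2\le C(F(s_0)+R^{-4})$. It follows that $\tilde m(s_0)\le C/\log R$. By monotonicity and convexity,
$$\tilde m(s)\le C(1+\max\{s,0\})/\log R\qquad(s<s_R).$$
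Now (6) gives $|u(x,0)|\le C\log(2+|x|)/\log R$ on $D_{R/8}$. Lemma 6 proves Theorem 2 for large $t$, and (2) covers bounded $t$. Theorem 1(i) follows from (7). ∎

**Proof of Theorem 1(iv).** Let $\psi$ be smooth, with $\psi(r)=0$ for $r\le1$ and $\psi(r)=\log r$ for $r\ge e$. For small $\varepsilon'>0$, take
$$A=\varepsilon'\,\psi(|x|)\;d\big(x_1/|x|\big).$$
Then $|B|\le C\varepsilon'(1+|x|)^{-2}$. The form $A$ is transversal and is exact on each sphere $|x|=r$, so $\nu_B\equiv0$.

For $s\ge1$ we have $A=\varepsilon's\,d\sigma_1$. Its field is nonzero, and translations in $s$ change it only by exact forms. Hence (9) holds for all $s_0\ge2$ with the same constant.

Let $u$ be as in the previous proof. For large $C_1$, the function $\tilde F=F+C_1e^{2s}R^{-2}$ satisfies $\tilde F''\ge2\mathcal E+C_1e^{2s}R^{-2}$. It is convex and bounded on $(-\infty,s_R)$, so $\tilde F'\ge0$. By (9), there is $\delta>0$ such that
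$$\tilde F'(s)\ge\int_{s-1}^s\tilde F''\ge2\delta\tilde F(s)\qquad(2\le s<s_R).$$
Integrating and using (6), we get $|u(x,0)|\le C((1+|x|)/R)^\delta$ on $D_{R/8}$. Lemma 6 and (7) give $\gamma_B\ge(1+\delta)/2$. ∎

## 4. The operator at infinity

**Lemma 7.** *If $B\in L^{d/2}$, then (H) holds in a suitable gauge, with $\kappa=\beta$. Under the hypothesis of Theorem 1(iii), so does (5).*

*Proof.* Use the Coulomb gauge $A_k=\sum_j\partial_j\Delta^{-1}B_{jk}$. It is smooth, and $dA=B$ because $dB=0$.

Let $d\ge3$. Then $|A|\le C|x|^{1-d}*|B|$, so $A\in L^d$ by the Hardy–Littlewood–Sobolev inequality. For each $\rho>0$,
$$\|A_R\|_{L^d(|x|>\rho)}=\|A\|_{L^d(|x|>\rho R)}\to0.$$
Thus (H) holds with $a=0$ and $\chi_R=1$.

Let $d=2$, and take $a=\Phi\,d\theta$ with $\Phi=\frac1{2\pi}\int B$. Then $\kappa=\beta$. We have
$$A_R=\frac{x^\perp}{2\pi|x|^2}*B_R,\qquad B_R=R^2B(R\,\cdot).$$
The part of $B_R$ in $|x|<R^{-1/2}$ contributes a potential that tends to $A_\infty$ locally uniformly on $X$. Write the remaining part as $b^+-b^-$, where $b^\pm\ge0$ are locally bounded and $\|b^\pm\|_{L^1}\to0$. Its potential has modulus $|\nabla\phi^+-\nabla\phi^-|$, where
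$$\phi^\pm(x)=\frac1{2\pi}\int\log\frac{1+|y|}{|x-y|}\;b^\pm(y)\,dy .$$

These functions are $C^1$ and superharmonic, and they tend to $0$ in $L^1_{\rm loc}$. They are locally uniformly bounded below, because $|x-y|\le(1+|x|)(1+|y|)$. Hence $e^{-2\phi^\pm}\to1$ in $L^1_{\rm loc}$. Testing the inequality
$$4e^{-2\phi^\pm}|\nabla\phi^\pm|^2\le\Delta e^{-2\phi^\pm}$$
against a cutoff shows that $e^{-\phi^\pm}\nabla\phi^\pm\to0$ in $L^2_{\rm loc}$. Thus (H) holds with $\chi_R=\min\{1,e^{-\phi^+},e^{-\phi^-}\}$.

Finally, assume the pointwise bound of Theorem 1(iii). Split the convolution into the regions $|y|<|x|^{1/2}$, $|y-x|<|x|/2$, and the rest. This gives $|A|\le C|x|^{-1}\log^{-p}|x|$ if $d\ge3$, and $|A-A_\infty|\le C|x|^{-1}\log^{1-p}|x|$ if $d=2$. ∎

From now on we assume (H).

**Lemma 8.** *Let $R_n\to\infty$ and $A_n=A_{R_n}$.*

*(a) Let $u_n$ be $A_n$-caloric in $Q_\rho$, with $\|u_n\|_\rho\le C$. Then a subsequence converges to an $A_\infty$-caloric function, in $L^2(Q_{\rho'})$ for every $\rho'<\rho$.*

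*(b) $L_{A_n}\to L_{A_\infty}$ in the strong resolvent sense.*

*Proof.* (a) By Lemma 5, $u_n$ is uniformly bounded on each $Q_{\rho'}$. Multiply the equation by $\eta^2\bar u_n$ and then by $\eta^4\partial_t\bar u_n$, where $\eta$ is a cutoff. This bounds $\nabla_{A_n}u_n$ and $\partial_tu_n$ in $L^2_{\rm loc}$, independently of $A_n$.

Write $\chi_n=\chi_{R_n}$, and let $\phi$ be a test function. By (H),
$$\nabla_{A_\infty}(\chi_nu_n)=\chi_n\nabla_{A_n}u_n+o(1),\qquad\nabla_{A_n}(\chi_n\phi)=\chi_n\nabla_{A_\infty}\phi+o(1)\quad\text{in }L^2_{\rm loc}.\tag{10}$$
So $\chi_nu_n$ is bounded in space-time $H^1_{\rm loc}$. A subsequence converges weakly there, and almost everywhere, to some $u$. Since $\chi_n\to1$, bounded convergence gives $u_n\to u$ in $L^2(Q_{\rho'})$.

Test the equation for $u_n$ with $\chi_n\phi$ and use (10). In the limit we obtain $(\partial_t+L_{A_\infty})u=0$. Interior regularity shows that $u$ is smooth.

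(b) Let $f\in C_c^\infty(X)$ and $u_n=(L_{A_n}+1)^{-1}f$. Then $\|\nabla_{A_n}u_n\|\le\|f\|$ and $|u_n|\le(L_0+1)^{-1}|f|\in L^2\cap L^\infty$. As in (a), every subsequence has a further subsequence that converges in $L^2(\mu)$ to a bounded solution $u$ of $(L_{A_\infty}+1)u=f$ on $X$.

Let $v=u-(L_{A_\infty}+1)^{-1}f$ and $F(s)=\int_{\mathbb S}|v(e^s\sigma)|^2d\sigma$. Then $F$ is bounded and $F''\ge2e^{2s}F$. A bounded convex function on $\mathbb R$ is constant, so $F=0$. ∎

Let $(\varphi_j)$ be an orthonormal eigenbasis of the magnetic Laplacian of $a$, with eigenvalues $\kappa_j^2$, $\kappa_j\geq0$. Let $\kappa'$ be the smallest $\kappa_j$ larger than $\kappa$. Put
$$\tau_*=\min\{\kappa',\kappa+2\},\qquad\mathcal H_\infty=\{r^\kappa\varphi(\sigma):\varphi\in E\}.$$
By separation of variables, every $A_\infty$-harmonic function has the form
$$g=\sum_jc_jr^{\kappa_j}\varphi_j,\qquad\|g\|_r^2=\sum_j\frac{|c_j|^2}{2\kappa_j+2}\,r^{2\kappa_j}.\tag{11}$$
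On the $j$-th mode, $e^{-tL_{A_\infty}}$ has kernel $k_{\kappa_j}$ with respect to $\rho\,d\rho$ (see for instance [K1, §3]), where
$$k_\nu(t;r,\rho)=\frac{e^{-(r^2+\rho^2)/4t}}{2t}I_\nu\Big(\frac{r\rho}{2t}\Big),\qquad I_\nu(2z)=z^\nu\sum_{l\ge0}\frac{z^{2l}}{l!\,\Gamma(\nu+l+1)}.\tag{12}$$
This kernel is positive and decreasing in $\nu\ge0$.

**Lemma 9.** *If $u$ is $A_\infty$-caloric in $Q_1$ and $\|u\|_1\le1$, then there is $g\in\mathcal H_\infty$ with $\|u-g\|_\theta\le C_0\theta^{\tau_*}$ for all $\theta\le1/4$. The constant $C_0$ depends only on $a$.*

*Proof.* Apply Lemma 5(b) mode by mode:
$$u_j(r,t)=\iint k_{\kappa_j}(t-t';r,\rho)f_j(\rho,t')\,\rho\,d\rho\,dt',\qquad\sum_j\|f_j\|^2\le C.$$
Here $k_\nu$ is extended by zero to negative times. Let $r<1/4$ and $t>-1/16$. On the support of $f_j$, either $\rho-r\ge1/4$ or $t-t'\ge3/16$.

The series in (12) and its derivative with respect to $z^2$ are $O(e^{2z})$. Hence, for fixed $\nu$, the function $r^{-\nu}k_\nu(t-t';r,\rho)$ and its derivatives in $t$ and $r^2$ are bounded by a power of $(t-t')^{-1}$ times $Ce^{-(r-\rho)^2/4(t-t')}$. They are therefore bounded in the region just described.

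If $\kappa_j=\kappa$, this gives $|u_j-c_jr^\kappa|\le Cr^\kappa(r^2+|t|)\|f_j\|$ for some constant $c_j$. If $\kappa_j>\kappa$, then $k_{\kappa_j}\le k_{\kappa'}$ gives $|u_j|\le Cr^{\kappa'}\|f_j\|$. Square, sum over $j$, and integrate. ∎

## 5. Harmonic functions of minimal growth

**Lemma 10.** *There is an $N$-dimensional subspace $\mathcal H_0\subset\mathcal H$ with the following properties.*

*(a) For every $\alpha>\kappa$, all $h\in\mathcal H_0$ and $1\le r\le R$,*
$$\|h\|_R\le C_\alpha(R/r)^\alpha\|h\|_r,\qquad|h(x)|\le C_\alpha(1+|x|/r)^\alpha\|h\|_r.\tag{13}$$

*(b) Let $R_n\to\infty$, and let $(e_j^n)_j$ be a basis of $\mathcal H_0$ that is orthonormal for $\|\cdot\|_{R_n}$. Along a subsequence, the functions $e_j^n(R_n\cdot)$ converge in every $L^2(D_\rho,\mu)$ to a basis of $\mathcal H_\infty$ that is orthonormal for $\|\cdot\|_1$.*

*(c) For each $\lambda>0$, $\|h\|_{\lambda R}/\|h\|_R\to\lambda^\kappa$ as $R\to\infty$, uniformly in $h\in\mathcal H_0\setminus0$.*

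*Proof.* Fix for now one $\alpha\in(\kappa,\kappa')$.

*Step 1: propagation of doubling.* There is $R_0$, a power of $2$, such that for $R\ge R_0$ and every $A$-harmonic $h$ in $D_{2R}$,
$$\|h\|_{2R}\le2^\alpha\|h\|_R\quad\Longrightarrow\quad\|h\|_R\le2^\alpha\|h\|_{R/2}.\tag{14}$$
Otherwise, rescaling and Lemma 8(a) produce an $A_\infty$-harmonic $g$ with $\|g\|_1=1$, $\|g\|_2\le2^\alpha$ and $\|g\|_{1/2}\le2^{-\alpha}$. By (11), $\|g\|_r^2=\sum b_jr^{2\kappa_j}$ with $b_j\ge0$ and $\sum b_j=1$. The two inequalities give
$$\sum_j b_j(4^{\kappa_j-\alpha}+4^{\alpha-\kappa_j})\le2.$$
This is impossible, because no $\kappa_j$ equals $\alpha$.

*Step 2: approximation of $\mathcal H_\infty$.* Choose a smooth $W$ with $0\le W\le1$, equal to $0$ on $D_2$ and to $1$ outside $D_3$. The diamagnetic inequality and the Poincaré inequality along rays give $L_{A_R}+W\ge c>0$, uniformly for $R\le\infty$. Choose $\eta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $D_2$.

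For $g\in\mathcal H_\infty$, the cutoffs $\zeta_n$ show that $\eta g$ lies in the form domain of $L_{A_\infty}$. The function $f=(L_{A_\infty}+W)(\eta g)$ belongs to $C_c^\infty(X)$ and vanishes on $D_2$. Put $g_R=(L_{A_R}+W)^{-1}f$.

Strong resolvent convergence is preserved by the bounded perturbation $W$. By Lemma 8(b) and the uniform lower bound, $g_R\to\eta g$ in $L^2(\mu)$. The identity
$$g_R=e^{-(L_{A_R}+W)}g_R+\int_0^1e^{-t(L_{A_R}+W)}f\,dt$$
and the diamagnetic inequality show that $g_R$ is bounded on $D_2$. So $g_R$ is $A_R$-harmonic there.

*Step 3: passage to the limit.* For large $R=2^n$, Step 2 shows that $V_n=\{g_R(\cdot/R):g\in\mathcal H_\infty\}$ is an $N$-dimensional space of $A$-harmonic functions on $D_{2R}$. Since $\alpha>\kappa$, all its elements satisfy $\|h\|_{2R}\le2^\alpha\|h\|_R$. By (14),
$$\|h\|_{2r}\le2^\alpha\|h\|_r\quad\text{for all dyadic }r\in[R_0,2^n].$$

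In particular $\|\cdot\|_{R_0}$ is a norm on $V_n$. Take a basis of $V_n$ that is orthonormal for it. By Lemma 5 and elliptic estimates, a subsequence of these bases converges in every $L^2(D_\rho,\mu)$. The limits span an $N$-dimensional space $\mathcal H_0$ of harmonic functions that satisfy the doubling inequality at all dyadic $r\ge R_0$.

This proves the first inequality in (13) for the fixed $\alpha$. Radii below $R_0$ are covered by unique continuation and equivalence of norms. The second inequality follows from Lemma 5(a).

*Step 4: blow-down.* By (13) and Lemma 8(a), the functions in (b) converge along a subsequence to $A_\infty$-harmonic functions bounded by $C(1+|x|)^\alpha$. By (11), these lie in $\mathcal H_\infty$. They are orthonormal, so they form a basis. This proves (b), and (c) follows from it. Iterating (c) with $\lambda=2$ gives (13) for every $\alpha>\kappa$. Hence $\mathcal H_0\subset\mathcal H$. ∎

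Let $P_\rho$ be the orthogonal projection of $L^2(Q_\rho)$ onto $\mathcal H_0$. We regard $P_\rho u$ as a function on all of $X$.

**Proposition 11.** *We have $\mathcal H=\mathcal H_0$. Moreover, there are $C,\delta>0$ such that every $A$-caloric $u\in L^2(Q_R)$ satisfies*
$$\|u-P_\rho u\|_r\le C(\rho/R)^\delta\,\omega(r,R)\,\|u\|_R\qquad(1\le r\le\rho\le R).\tag{15}$$

*Proof.* Fix $\kappa<\alpha<\tau<\tau_*$, and choose $\theta\le1/4$ with $C_0\theta^{\tau_*}<\theta^\tau$. We claim that for all large $R$ and all caloric $u$,
$$\|u-P_{\theta R}u\|_{\theta R}\le\theta^\tau\|u-P_Ru\|_R.$$
Suppose not. Subtracting $P_Ru$ and normalising, we find $R_n\to\infty$ and caloric $u_n$ with
$$\|u_n\|_{R_n}=1,\qquad\|u_n-h\|_{\theta R_n}>\theta^\tau\quad\text{for all }h\in\mathcal H_0.$$
By Lemma 8, the rescaled $u_n$ converge along a subsequence to an $A_\infty$-caloric $u$ with $\|u\|_1\le1$. By Lemma 10(b), along a further subsequence, every $g\in\mathcal H_\infty$ is a limit of rescaled elements of $\mathcal H_0$. So $\|u-g\|_\theta\ge\theta^\tau$ for all $g\in\mathcal H_\infty$. This contradicts Lemma 9 and proves the claim.

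Iterate the claim, using $\|v\|_r\le(r'/r)^2\|v\|_{r'}$ for $r\le r'$ to handle intermediate and bounded radii. We obtain
$$\|u-P_ru\|_r\le C(r/R)^\tau\|u\|_R\qquad(1\le r\le R).\tag{16}$$
If $u\in\mathcal H$, the right side tends to $0$ as $R\to\infty$. Hence $\mathcal H=\mathcal H_0$.

Put $\delta=\tau-\alpha$. For $r\le r'\le\min\{2r,R\}$, (13) and (16) give
$$\|P_ru-P_{r'}u\|_R\le C(R/r)^\alpha\|P_ru-P_{r'}u\|_r\le C(r/R)^\delta\|u\|_R .$$
Summing over dyadic radii between $r$ and $\rho$ gives $\|P_ru-P_\rho u\|_R\le C(\rho/R)^\delta\|u\|_R$. Therefore
$$\|u-P_\rho u\|_r\le C\big[(r/R)^\tau+\omega(r,R)(\rho/R)^\delta\big]\|u\|_R .$$
Since $(r/R)^\alpha\le C\omega(r,R)$ by (13), this proves (15). ∎

## 6. Proof of Theorem 3

We have shown that $\dim\mathcal H=N$. By Lemma 10, multiplying an argument of $\omega$ by a bounded factor changes $\omega$ by a bounded factor. The same lemma gives
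$$\omega(1,R)=R^{-\kappa+o(1)},\qquad\omega(r,R)\le C_\alpha r^\alpha\omega(1,R)\quad(r\geq1,\ \alpha>\kappa).\tag{17}$$

**Proof of (a).** Taking $\rho=R$ in (15) gives $\|u\|_r\le C\omega(r,R)\|u\|_R$. Apply Lemma 5(a) at radius $r=2(1+|x|)$, and then Lemma 6 with $\Omega_t=\omega_t$. Bounded times are covered by (2). ∎

**The profile.** Parts (b) and (c) follow from the estimate
$$\|p_t(\cdot,y)-S_t(\cdot,y)\|_{L^2(\mu)}=o\big(t^{-1/2}\omega_t(y)\big)\qquad(t\to\infty,\ |y|/\sqrt t\to0),\tag{18}$$
which we prove now.

Put $R=\sqrt t$ and fix $\epsilon\in(0,\frac12)$. For $f\in L^2(\mu)$, the function $u(\cdot,t')=e^{-(t+t')L_A}f$ is caloric in $Q_R$, and $\|u\|_R\le R^{-1}\|f\|$. With inner products linear in the first argument,
$$u(y,0)=\langle f,p_t(\cdot,y)\rangle,\qquad P_{\epsilon R}u(y)=\big\langle f,\ \phi_\epsilon(tL_A)[1_{D_{\epsilon R}}K_{\epsilon R}(\cdot,y)]\big\rangle,$$
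where $\phi_\epsilon(\lambda)=\epsilon^{-2}\int_{1-\epsilon^2}^1e^{-b\lambda}\,db$.

Suppose $r=2(1+|y|)\le\epsilon R$. Apply Lemma 5(a) to $u-P_{\epsilon R}u$ on $Q_r$, use (15), and take the supremum over $f$. This gives
$$\big\|p_t(\cdot,y)-\phi_\epsilon(tL_A)[1_{D_{\epsilon R}}K_{\epsilon R}(\cdot,y)]\big\|_{L^2(\mu)}\le C\epsilon^\delta R^{-1}\omega_t(y),\tag{19}$$
with $C$ independent of $\epsilon$.

Take any sequences $t_n=R_n^2\to\infty$ and $y_n=o(R_n)$. Define
$$T_nv=R_n^2\,v(R_n\cdot)/\omega_{t_n}(y_n).$$
The map $T_n$ multiplies $L^2(\mu)$ norms by $R_n/\omega_{t_n}(y_n)$, and it intertwines $t_nL_A$ with $L_{A_{R_n}}$.

Let $e_j^n$ be as in Lemma 10(b), with limits $g_j$. By Lemma 5(a), the numbers $e_j^n(y_n)/\omega_{t_n}(y_n)$ are bounded. Passing to a subsequence, assume that they converge to $c_j$, and put $g=\sum\bar c_jg_j\in\mathcal H_\infty$.

For each $\lambda>0$, the Gram matrix of the $e_j^n$ in $L^2(D_{\lambda R_n},\mu)$ is $R_n^2(\lambda^{2\kappa+2}I+o(1))$. Hence
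$$T_nK_{\lambda R_n}(\cdot,y_n)\to\lambda^{-2\kappa-2}g$$
in every $L^2(D_\rho,\mu)$, with a uniform polynomial bound supplied by (13). Taking $\lambda=2$, we get
$$T_nS_{t_n}(\cdot,y_n)\to\Psi:=\frac{e^{-|x|^2/4}\,g}{4^{\kappa+1}\Gamma(\kappa+2)}\quad\text{in }L^2(\mu).$$
Taking $\lambda=\epsilon$ and using (19) and Lemma 8(b), we get
$$\limsup_n\big\|T_np_{t_n}(\cdot,y_n)-\epsilon^{-2\kappa-2}\phi_\epsilon(L_{A_\infty})[1_{D_\epsilon}g]\big\|\le C\epsilon^\delta .$$

By (12), as $\rho\to0$ and $b\to1$,
$$(r\rho)^{-\kappa}k_\kappa(b;r,\rho)\to\frac{e^{-r^2/4}}{2\cdot4^\kappa\,\Gamma(\kappa+1)},$$
with a Gaussian majorant in $r$. Since $\int_0^\epsilon\rho^{2\kappa+1}d\rho=\epsilon^{2\kappa+2}/(2\kappa+2)$, it follows that
$$\epsilon^{-2\kappa-2}\phi_\epsilon(L_{A_\infty})[1_{D_\epsilon}g]\to\Psi\quad\text{in }L^2(\mu)\text{ as }\epsilon\to0.$$
Thus $T_np_{t_n}(\cdot,y_n)\to\Psi$ as well. The sequences were arbitrary, so (18) holds.

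**Proof of (b).** Let $(e_j)$ be a basis of $\mathcal H$ that is orthonormal in $L^2(D_{2\sqrt t},\mu)$. Lemma 10(b) and (13) give
$$\int e^{-|z|^2/2t}e_i\bar e_j\,d\mu\ \to\ \delta_{ij}\,\frac{2\kappa+2}{4^{\kappa+1}}\int_0^\infty e^{-r^2/2}r^{2\kappa+1}dr=\frac{\Gamma(\kappa+2)}{2^{\kappa+1}}\,\delta_{ij}.\tag{20}$$
Also $|e_j(y)|\le Ct^{-1/2}\omega_t(y)$ for $|y|\le\sqrt t$. Insert (18) and (20) into the identity $p_{2t}(x,y)=\langle p_t(\cdot,y),p_t(\cdot,x)\rangle$. This yields
$$p_{2t}(x,y)=\frac{2^{-\kappa-1}K_{2\sqrt t}(x,y)}{\Gamma(\kappa+2)}+o\big(t^{-1}\omega_t(x)\omega_t(y)\big).$$
By the Gram matrix asymptotics above, $2^{-\kappa-1}K_{2\sqrt t}$ equals $K_{2\sqrt{2t}}$ up to an error of the same order. ∎

**Proof of (c).** Put $\varrho_t=t^{-1/2}\omega(1,\sqrt t)=t^{-(1+\kappa)/2+o(1)}$. Choose $\alpha>\kappa$ with $2\alpha+2<q$. By (a), (13), (17) and (20),
$$1_{D_{\sqrt t}}(y)\,\|p_t(\cdot,y)\|+\|S_t(\cdot,y)\|\le C\varrho_t(1+|y|)^\alpha\qquad(y\in X).$$
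The function $(1+|y|)^{2\alpha}w^{-1}$ is $\mu$-integrable. So (18) and dominated convergence show that $(e^{-tL_A}1_{D_{\sqrt t}}-S_t)w^{-1/2}$ has Hilbert–Schmidt norm $o(\varrho_t)$. The remaining operator $e^{-tL_A}1_{\{|y|\ge\sqrt t\}}w^{-1/2}$ has norm $O(t^{-q/4})=o(\varrho_t)$.

By (20), uniformly in $f$,
$$\|S_tf\|^2=\frac{1+o(1)}{2^{\kappa+1}\Gamma(\kappa+2)}\sum_j|\langle f,e_j\rangle|^2 .$$
By duality, the supremum of the last sum over the unit ball of $L^2(w\mu)$ is
$$\max_{h\in\mathcal H\setminus0}\frac{\int|h|^2w^{-1}d\mu}{\int_{D_{2\sqrt t}}|h|^2d\mu}.$$
This is comparable to $\varrho_t^2$, because all norms on $\mathcal H$ are equivalent. Hence $e^{-tL_A}-S_t$ is negligible compared with $S_t$. Lemma 10(c) now gives (4) and the limit of $\mathcal N(\lambda t)/\mathcal N(t)$. Finally, $\mathcal N(t)\asymp\varrho_t$ gives $\gamma_B=(1+\kappa)/2$. ∎

Together with Lemma 7, this proves Theorem 1(ii).

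## 7. Proof of Theorem 4

Fix $h\in\mathcal H\setminus0$. Use the notation of Section 3, now with $m=\sqrt F$. By (8), $m$ is convex. It is bounded at $-\infty$, hence nondecreasing, and it is positive by unique continuation. Integrating (8) gives
$$\int_{-\infty}^s\mathcal E=m(s)m'(s).\tag{21}$$

It suffices to show that $m(s)/\ell(e^s)$ has a finite positive limit. Indeed, $|\cdot|_*$ is then a Hilbert norm. Since $\mathcal H$ is finite-dimensional, we also get, uniformly in $h$,
$$\int_{D_R}|h|^2d\mu\sim|h|_*^2\,\frac{R^2\ell(R)^2}{2\kappa+2}.$$
Substituting this in (3) and (4) gives the stated limits.

Let $v(s)$ be the orthogonal projection of $h(e^s\cdot)$ onto $E$. By (5), the blow-downs in Lemma 10(b) are bounded in $H^1_{\rm loc}(X)$, so their traces on spheres converge in $L^2$. Hence, for each fixed $b$, as $s\to\infty$,
$$|v(s)|\sim m(s),\qquad v(s+b)=e^{\kappa b}v(s)+o(m(s)).\tag{22}$$
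In the metric of the cylinder, (5) says that $|A-A_\infty|\le Cs^{-1-\varepsilon}$.

**The case $\kappa>0$.** By (21), convexity and (22),
$$\int_{s-1}^{s+1}\mathcal E\le m(s+2)^2\le Cm(s)^2.$$
Test $\mathsf D^*\mathsf Dh=0$ against $\sinh(\kappa(1-|s'-s|))\,\varphi(\sigma)$ on $|s'-s|\le1$, where $\varphi\in E$. Replacing $A$ by $A_\infty$ in the weak formulation costs $O(s^{-1-\varepsilon}m(s))$. Integration by parts then gives
$$v(s+1)-2\cosh\kappa\;v(s)+v(s-1)=O(s^{-1-\varepsilon}m(s)).$$

Put $Y(s)=v(s)-e^{-\kappa}v(s-1)$. The left side above equals $Y(s+1)-e^\kappa Y(s)$, and $|Y|\sim(1-e^{-2\kappa})m$ by (22). Therefore
$$|Y(n+1)|=e^\kappa|Y(n)|\,\big(1+O(n^{-1-\varepsilon})\big).$$
The errors are summable, so $e^{-\kappa n}m(n)$ has a finite positive limit along the integers. By (22) and monotonicity, $m(n+b)/m(n)\to e^{\kappa b}$ uniformly for $b\in[0,1]$. This gives the limit over real $s$.

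**The case $\kappa=0$.** Every $\varphi\in E$ satisfies $(d-ia)\varphi=0$, so $N=1$. Fix a unit vector $\varphi\in E$. Then $|\mathsf D\varphi|\le Cs^{-1-\varepsilon}$.

Since $B\neq0$, (9) and (21) show that $m$ is not constant. So $m'$ increases to a limit in $(0,\infty]$, and $m\le2sm'$ for large $s$. It remains to prove that $m(s)=O(s)$.

Identify $v$ with $\langle h,\varphi\rangle_{L^2(\mathbb S)}$, and put $z=\langle\mathsf D_sh,\varphi\rangle_{L^2(\mathbb S)}$. Then $v'=z+\langle h,\mathsf D_s\varphi\rangle$, and the equation for $h$ gives $z'=\langle\mathsf Dh,\mathsf D\varphi\rangle$. Hence, for large $s$,
$$|v'|\le|z|+Cs^{-\varepsilon}m',\qquad|z'|\le Cs^{-1-\varepsilon}\sqrt{\mathcal E}.$$
By (21),
$$\int_{s/2}^s\sqrt{\mathcal E}\le(s\,mm'/2)^{1/2}\le s\,m'(s).$$
Let $s_1$ be large, and cover $[s_1,s]$ by the intervals $[2^{-j-1}s,2^{-j}s]$. Since $m'$ is nondecreasing, we obtain $|z(s)|\le|z(s_1)|+Cs_1^{-\varepsilon}m'(s)$, with $C$ independent of $s_1$.

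Integrating the bound for $v'$ and using (22), we get
$$\tfrac12m(s)\le|v(s)|\le|v(s_1)|+s\,|z(s_1)|+Cs_1^{-\varepsilon}m(s).$$
For large $s_1$ the last term can be absorbed, so $m(s)=O(s)$. ∎

Together with Lemma 7, this proves Theorem 1(iii).

**Remark.** One cannot take $\varepsilon=0$ in (5). Let $d=2$ and $k>1$. Take $A=\Phi(r)\,d\theta$, with $\Phi=0$ near the origin and $\Phi=\sqrt{k(k-1)}/\log r$ for large $r$. Then $B=O(r^{-2}\log^{-2}r)$ is integrable and has zero flux.

The radial harmonic function equal to $1$ near the origin solves $h_{ss}=\Phi^2h$, so it is nondecreasing. For large $s$ it therefore equals $c_1s^k+c_2s^{1-k}$ with $c_1>0$. It spans $\mathcal H$, and (4) gives
$$\mathcal N(t)\sim C\,t^{-1/2}(\log t)^{-k}.$$
Thus, within $L^1$, the flux determines the exponent but not the order of decay.

## References

[AL] M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

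[CK] C. Cazacu, D. Krejčiřík, The Hardy inequality and the heat equation with magnetic field in any dimension, *Comm. Partial Differential Equations* 41 (2016); arXiv:1409.6433.

[D] Y. Ding, An existence theorem of harmonic functions with polynomial growth, *Proc. Amer. Math. Soc.* 132 (2004).

[FGK] L. Fanelli, G. Grillo, H. Kovařík, Improved time-decay for a class of scaling critical electromagnetic Schrödinger flows, *J. Funct. Anal.* 269 (2015); arXiv:1502.04987.

[G] B. Güneysu, *Covariant Schrödinger Semigroups on Riemannian Manifolds*, Birkhäuser, 2017.

[IKO] K. Ishige, Y. Kabeya, E. M. Ouhabaz, The heat kernel of a Schrödinger operator with inverse square potential, *Proc. London Math. Soc.* 115 (2017); arXiv:1602.04172.

[K1] H. Kovařík, Heat kernels of two-dimensional magnetic Schrödinger and Pauli operators, *Calc. Var. Partial Differential Equations* 44 (2012); arXiv:1007.1851.

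[K2] H. Kovařík, Resolvent expansion and time decay of the wave functions for two-dimensional magnetic Schrödinger operators, *Comm. Math. Phys.* 337 (2015); arXiv:1402.4379.

[Kr] D. Krejčiřík, The improved decay rate for the heat semigroup with local magnetic field in the plane, *Calc. Var. Partial Differential Equations* 47 (2013); arXiv:1101.1806.

[MS] P. D. Milman, Yu. A. Semenov, Global heat kernel bounds via desingularizing weights, *J. Funct. Anal.* 212 (2004).

[MT] L. Moschini, A. Tesei, Parabolic Harnack inequality for the heat equation with inverse-square potential, *Forum Math.* 19 (2007).

[Mu] M. Murata, Positive solutions and large time behaviors of Schrödinger semigroups, Simon's problem, *J. Funct. Anal.* 56 (1984).

[S] L. Simon, Isolated singularities of extrema of geometric variational problems, in Lecture Notes in Math. 1161, Springer, 1985.

[W] T. Weidl, A remark on Hardy type inequalities for critical Schrödinger operators with magnetic fields, *Oper. Theory Adv. Appl.* 110 (1999).
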